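\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\kc}{\kappa_{\rm c}}
\newcommand{\kq}{\kappa_{\rm q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]

\begin{document}

\title{Encoding of Classical Information in an Entanglement-Assisted Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elron and Eldar proved that an $n$-level quantum medium is worth exactly $n$ classical letters when judged by the probability of correct detection. Frenkel and Weiner extended this to every reward function. We determine how the number of letters grows when the receiver also holds a $D$-dimensional system entangled with the sender.

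Our main result is that no finite alphabet can replace a single entanglement-assisted bit. This disproves the conjecture of Frenkel and Weiner that four letters suffice. The number of letters needed is at least of order $\log D/\log\log D$ and at most $\frac12\log_2 D+7$. For maximally entangled states it is exactly three. For classical media with $n\geq3$ and quantum media with $n\geq2$ it is of order $nD$, which improves a recent $\sqrt D$ lower bound of Tavakoli. Finally, we show that simulation to within error $\varepsilon$ requires order $n\log(1/\varepsilon)$ letters when $n\geq3$, matching the known upper bound.
\end{abstract}

\begin{IEEEkeywords}
quantum encoding, entanglement assistance, signaling dimension, channel simulation, trace norm.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{ny} medium that stores or carries data can be compared with a classical alphabet, by asking how many perfectly distinguishable letters would serve equally well. The answer may depend on the physics of the medium, on the performance criterion, and on what the sender and the receiver share before the data is known. We study this number for media assisted by entanglement.

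The starting point is the work of Elron and Eldar \cite{EE}. They considered $m$ symbols with priors $p_1\geq\cdots\geq p_m$, encoded in a quantum system of dimension $n\leq m$, and proved that the largest probability of correct detection is
\begin{equation}\label{EEformula}
\hat P_d=\sum_{i=1}^n p_i .
\end{equation}
This value is attained by what they call \emph{pseudo-classical} transmission, in which $n$ orthogonal states serve as $n$ letters. They also described all the optimal setups.

Frenkel and Weiner \cite{FW1} showed that pseudo-classical transmission remains optimal when correct detection is replaced by an arbitrary reward, and Frenkel \cite{Frenkel} extended the comparison to noisy media. The least number of letters that matches a medium for every reward is called its \emph{signaling dimension} \cite{DallArno}.

Entanglement changes the picture even for a classical medium. It does not raise the value \eqref{EEformula} of such a medium, but it does raise other rewards \cite{CLMW,FW2}, and states that are not maximally entangled can be the most useful ones \cite{Alimuddin,ST}. With general non-signaling assistance, one bit has unbounded signaling dimension \cite{CLMW}. In contrast, Frenkel and Weiner \cite{FW2} proved that a bit assisted by a \emph{maximally} entangled state is worth at most four letters. They conjectured that four letters, and perhaps three, suffice for every entangled state. They also suggested that $n^2$ letters suffice for an assisted $n$-letter medium.

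Tavakoli \cite{Tav} recently refuted the last suggestion for $n=3$. He showed that an assisted trit is worth at least order $\sqrt D$ letters, where $D$ is the dimension of the receiver's share, and he noted the upper bound $nD$. His separation is by a task solved with zero error. As we shall see, no such separation exists for a bit. To our knowledge the conjecture for one bit has remained open.

We disprove that conjecture. We also determine the growth of the signaling dimension for every $n$, to within a factor of order $\log\log D$ for the bit and a universal constant otherwise. Table~\ref{tab} compares the results for classical media with the earlier ones.

\begin{table}[t]
\caption{Signaling dimension of an assisted classical medium}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Medium & Known \cite{FW2,Tav} & This paper\\
\hline
Bit, any state & $\geq3$ & $\Omega(\log D/\log\log D)$\\
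 & $\leq2D$ & $\leq\lceil\frac12\log D\rceil+6$\\
Bit, max.\ entangled & $3$ or $4$ & $3$\\
$n\geq3$ letters & $\Omega(\sqrt D)$ & $\geq nD/2000$\\
 & $\leq nD$ & $\leq(n-1)D+1$\\
\hline
\end{tabular}
\end{table}

The construction for the bit borrows from complexity theory. We need a matrix whose trace norm is much larger than that of every submatrix in a covering family. The analogous quantity for rank is Razborov's rank measure \cite{Razborov}. It was bounded in \cite{RPRC,PR,dRMNPRV} by composing a polynomial with a small gadget, as in Sherstov's pattern matrices \cite{Sherstov}. We carry this idea over to the trace norm. Our polynomial comes from random parity constraints, whose local consistency is familiar from \cite{Grigoriev,Schoenebeck}.

Section~\ref{formulation} sets up the problem, and Section~\ref{upper} proves the upper bounds. Section~\ref{binary} contains the main result, on the assisted bit. Section~\ref{larger} treats larger media and collects the bounds in one theorem. In Section~\ref{approx} we turn to approximate simulation and answer, for $n\geq3$, a question left open in \cite{Tav}.

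\section{Problem Formulation}
\label{formulation}

\subsection{Notation}

All Hilbert spaces are finite dimensional. We write $[n]=\{1,\ldots,n\}$, and $\log$ is to base 2. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. A positive operator valued measurement (POVM) is a family of operators $\Pi_y\geq0$ with sum $I$, and we put $\Pi_S=\sum_{y\in S}\Pi_y$. For a set $A$ of standard basis indices, $P_A$ is the projection onto their span. The Hamming weight of a binary vector $s$ is $|s|$.

\subsection{Encoding Data in Assisted Media}

A \emph{task} consists of finitely many symbols $x$ with priors $p_x$, finitely many outputs $y$, and a real reward $R(x,y)$. Only the sender sees $x$. The value of a setup with transition probabilities $\Pr\{y|x\}$ is
\[
V=\sum_{x,y}p_xR(x,y)\Pr\{y|x\}.
\]
A deterministic receiver who gets one of $k$ letters can produce at most $k$ outputs. The optimal value of pseudo-classical transmission with $k$ letters is therefore
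\begin{equation}\label{Vk}
V_k=\max_{1\leq|T|\leq k}\ \sum_xp_x\max_{y\in T}R(x,y),
\end{equation}
where $T$ ranges over sets of outputs. Since $V$ is linear in the transition probabilities, shared randomness does not increase it. For $R(x,y)=\delta_{x,y}$ we have $V=P_d$, and $V_n$ is the right side of \eqref{EEformula}.

In an \emph{assisted setup} the parties share a state that is independent of $x$. The receiver's share has dimension at most $D$ and reduced state $\sigma$. If the medium is quantum, the sender maps her share to an $n$-level system by an operation depending on $x$, and the receiver measures this system jointly with his share.

If the medium is classical, she measures her share and sends the outcome $a\in[n]$. He then applies a POVM $\{\Pi_{y|a}\}_y$. In this case
\begin{equation}\label{model}
\Pr\{y|x\}=\sum_{a=1}^n\Tr(\Pi_{y|a}\rho_{a|x}),
\end{equation}
where the unnormalized code-states satisfy
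\begin{equation}\label{steer}
\rho_{a|x}\geq0,\qquad\sum_{a=1}^n\rho_{a|x}=\sigma .
\end{equation}
Conversely, every family obeying \eqref{steer} can be prepared by measuring a purification of $\sigma$; see \cite{HJW} or \cite[Lemma~1]{FW2}. Maximal entanglement corresponds to $\sigma=I/D$.

Let $\kc(n,D)$ be the least $k$ such that $V\leq V_k$ for all tasks and all assisted setups with an $n$-letter classical medium. Define $\kq(n,D)$ in the same way for an $n$-level quantum medium. Both are nondecreasing in $D$. By convex separation, they are also the least numbers of letters with which all such setups can be simulated exactly using shared randomness \cite{FW2}. The conjecture of \cite{FW2} states that $\kc(2,D)\leq4$ for all $D$.

Our lower bounds use \emph{exclusion tasks}. Here each symbol $x$ has a set $S_x$ of forbidden outputs, and one minimizes
\[
P_e=\sum_xp_x\Pr\{S_x|x\}.
\]
By \eqref{Vk}, the least error attainable with $k$ letters is
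\begin{equation}\label{classerr}
\min_{1\leq|T|\leq k}\ \sum_{x:\,T\subseteq S_x}p_x .
\end{equation}

\section{Designing a Pseudo-Classical Substitute for an Arbitrary Setup}
\label{upper}

Suppose that an assisted setup is given. How should the output set $T$ in \eqref{Vk} be chosen in order to match it? Following \cite{FW1,FW2}, we choose $T$ at random. The next lemma is due to Frenkel and Weiner \cite{FW1}.

\begin{lemma}\label{lemFW}
(a) Suppose that a random nonempty set $T$ of at most $k$ outputs satisfies
\begin{equation}\label{crit}
\Pr\{T\subseteq S\}\leq\Pr\{S|x\}
\end{equation}
for all symbols $x$ and all sets $S$ of outputs. Then $V\leq V_k$.

(b) For every POVM in dimension $D$ there is a random nonempty set $T$ of at most $D$ outputs with $\Pr\{T\subseteq S\}=\det\Pi_S$ for all $S$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{apdxFW}.
\end{IEEEproof}

The first bound below is the theorem of \cite{FW1} in dimension $nD$. The second sharpens the bound $nD$ of \cite{Tav}.

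\begin{theorem}\label{thmDim}
$\kq(n,D)\leq nD$ and $\kc(n,D)\leq(n-1)D+1$.
\end{theorem}

\begin{IEEEproof}
If $0\leq\Pi\leq I$, then $\Pi\geq(\det\Pi)I$. Applying Lemma~\ref{lemFW} to the receiver's joint POVM gives the first bound.

For the second, draw a set as in Lemma~\ref{lemFW}(b) for each of the POVMs $a=1,\ldots,n-1$. Draw one more output from the distribution $\Tr(\Pi_{y|n}\sigma)$. Make all draws independent, and let $T$ be their union. With $\delta=\prod_{a<n}\det\Pi_{S|a}$, we have $\Pi_{S|a}\geq\delta\,\Pi_{S|n}$ for every $a\leq n$. Hence, by \eqref{model} and \eqref{steer},
\[
\Pr\{S|x\}\geq\delta\,\Tr(\Pi_{S|n}\sigma)=\Pr\{T\subseteq S\},
\]
which is \eqref{crit}.
\end{IEEEproof}

For a bit, exponentially fewer letters suffice. The number is governed by
\[
\Delta=\frac{\|\sigma\|}{\Tr\,\sigma^2},
\]
which measures how far the spectrum of $\sigma$ is from flat. Since $\|\sigma\|^2\leq\Tr\,\sigma^2\leq\|\sigma\|$ and $\Tr\,\sigma^2\geq1/D$, we have $1\leq\Delta\leq\sqrt D$.

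\begin{theorem}\label{thmBitUp}
Every assisted setup with a binary classical medium satisfies $V\leq V_k$ for $k=\lceil\log\Delta\rceil+6$. If $\sigma=I/D$, then $V\leq V_3$.
\end{theorem}

\begin{IEEEproof}
Draw a pair of outputs $(y,y')$ with probability
\begin{equation}\label{pair}
\frac{\Tr(\Pi_{y|1}\,\sigma\,\Pi_{y'|2}\,\sigma)}{\Tr\,\sigma^2}.
\end{equation}
These numbers are nonnegative and sum to one. (For $\sigma=I/D$ this is the pair used in \cite{FW2}.) Draw $j$ further outputs independently from $\frac12\Tr[\sigma(\Pi_{y|1}+\Pi_{y|2})]$, and let $T$ consist of all $j+2$ draws.

Fix $x$ and $S$. Write $E=\Pi_{S|1}$, $F=\Pi_{S|2}$, $\rho_a=\rho_{a|x}$, and
\begin{gather*}
\alpha=\frac{\Tr(E\sigma F\sigma)}{\Tr\,\sigma^2},\qquad
\beta=\tfrac12\Tr[\sigma(E+F)],\\
t=\Tr(E\rho_1)+\Tr(F\rho_2).
\end{gather*}
These three numbers lie in $[0,1]$, and \eqref{crit} reads $\alpha\beta^j\leq t$.

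From $F\leq I$ and $\rho_1^2\leq\|\sigma\|\rho_1$ we get
\[
\|E^{1/2}\rho_1F^{1/2}\|_2^2\leq\Tr(E\rho_1^2)\leq\|\sigma\|\,\Tr(E\rho_1).
\]
Likewise $\|E^{1/2}\rho_2F^{1/2}\|_2^2\leq\|\sigma\|\,\Tr(F\rho_2)$. As $\sigma=\rho_1+\rho_2$, it follows that $\|E^{1/2}\sigma F^{1/2}\|_2^2\leq2\|\sigma\|t$, that is,
\begin{equation}\label{alpha}
\alpha\leq2\Delta t .
\end{equation}
Now replace $(E,F,\rho_1,\rho_2)$ by $(I-E,I-F,\rho_2,\rho_1)$. This turns $t$ into
\begin{equation}\label{beta}
\bar t=1-2\beta+t\geq0 .
\end{equation}

Suppose first that $\sigma=I/D$, and take $j=1$. Then $\Delta=1$, and the same replacement turns $\alpha=\Tr(EF)/D$ into $1-2\beta+\alpha$. Applying \eqref{alpha} after the replacement gives $1-2\beta+\alpha\leq2\bar t$, or $t\geq\alpha/2+\beta-1/2$. Together with \eqref{alpha}, this yields
\[
t\geq\frac\alpha2+\max\Big\{0,\beta-\frac12\Big\}
\geq\frac\alpha2+\alpha\Big(\beta-\frac12\Big)=\alpha\beta .
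\]

For general $\sigma$, put $t_0=1/(2\Delta)$, $j_0=\log\Delta+4$ and $j=\lceil j_0\rceil$. Let $\psi(t)=((1+t)/2)^j$, so that $\beta^j\leq\psi(t)$ by \eqref{beta}. Since $j_0\leq4\Delta$,
\[
\psi(t_0)\leq2^{-j_0}e^{j_0t_0}\leq\frac{e^2}{16\Delta}<t_0 .
\]
If $t\leq t_0$, then \eqref{alpha} gives $\alpha\beta^j\leq(t/t_0)\psi(t_0)\leq t$. If $t\geq t_0$, then $\alpha\beta^j\leq\psi(t)\leq t$, because $\psi$ is convex, $\psi(t_0)<t_0$ and $\psi(1)=1$.
\end{IEEEproof}

\begin{corollary}\label{corThree}
A bit assisted by maximally entangled states of unrestricted dimension has signaling dimension exactly three. Also, $\kc(2,2)=3$.
\end{corollary}

\begin{IEEEproof}
The upper bounds are Theorems~\ref{thmBitUp} and~\ref{thmDim}. The appendix of \cite{FW2} gives a task with $V_2=5/6$ in which a bit and two maximally entangled qubits attain $(4+\sqrt2)/6>5/6$.
\end{IEEEproof}

Inequality \eqref{alpha} also explains why the binary case is delicate. If an assisted bit solves an exclusion task without error, then the pair drawn from \eqref{pair} is almost surely contained in no $S_x$ with $p_x>0$. Two unassisted letters then solve the task as well. A separation must therefore compare two nonzero error probabilities.

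\section{Encoding in a Binary Medium}
\label{binary}

We now show that the logarithmic growth allowed by Theorem~\ref{thmBitUp} occurs, up to a factor of order $\log\log D$.

\begin{theorem}\label{thmBit}
Let $k\geq1$ be an integer, $\ell=\lceil4\log k\rceil+24$ and $Q=2^\ell$. There is an exclusion task for which every setup with $k$ classical letters and shared randomness has
\[
P_e\geq Q^{-50k},
\]
whereas one bit, assisted by entanglement of dimension $D$ with $\log D\leq2^{26}k\log(2k)$, attains
\[
P_e\leq2Q^{-51k}.
\]
\end{theorem}

We first record the consequence for the signaling dimension.

\begin{corollary}\label{corBit}
For all $D\geq4$,
\[
\kc(2,D)\geq2^{-26}\,\frac{\log D}{\log\log D}.
\]
In particular, no unassisted medium of finite dimension, classical or quantum, matches an entanglement-assisted bit in every task.
\end{corollary}

\begin{IEEEproof}
Let $k$ be the integer part of the right side. If $k=0$ there is nothing to prove. Otherwise $2k\leq\log D$, so $2^{26}k\log(2k)\leq\log D$. Since $2Q^{-51k}<Q^{-50k}$, Theorem~\ref{thmBit} gives $\kc(2,D)\geq k+1$. The statement on quantum media follows from $\kq(n,1)\leq n$.
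\end{IEEEproof}

The proof of Theorem~\ref{thmBit} uses two lemmas. The first turns any matrix into a setup whose errors are controlled by trace norms of submatrices. The second supplies the tests from which our matrix is built.

\subsection{The Setup Defined by a Matrix}

\begin{lemma}\label{lemMatrix}
Let $M$ be a nonzero square matrix with rows and columns indexed by $\mcU$. There are a state $\sigma$ of dimension $|\mcU|$ and two POVMs with outputs in $\{1,2\}\times\mcU$ with the following property. For every set
\[
S=(\{1\}\times A)\cup(\{2\}\times B)
\]
there are $\rho_1,\rho_2\geq0$ with sum $\sigma$ such that
\[
\Tr(\Pi_{S|1}\rho_1)+\Tr(\Pi_{S|2}\rho_2)\leq\frac{\|P_AMP_B\|_1}{\|M\|_1}.
\]
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{apdxMatrix}.
\end{IEEEproof}

\subsection{Choice of Parity Tests}

With $k$, $\ell$ and $Q$ as in Theorem~\ref{thmBit}, set
\[
r=8\ell,\qquad d=51k,\qquad L=2^{10}d,\qquad N=rL .
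\]
Thus $N=417792\,\ell k<2^{19}\ell k$. Since $\ell\leq32k$ and $\ell\leq25\log(2k)$, we have
\begin{equation}\label{params}
k^2N<2^{24}k^4\leq Q,\qquad 6N\leq2^{26}k\log(2k).
\end{equation}
Let $\Lambda=[r]\times[L]$. We call its $N$ elements \emph{sites}.

Fix a linear code $\mcC\subseteq\F^r$ of dimension $\ell$ whose nonzero words have weight at least $2\ell$. Such a code exists by the Gilbert--Varshamov argument. Indeed, by Hoeffding's inequality, a random linear map $\F^\ell\to\F^{8\ell}$ sends a given nonzero vector to a word of weight at most $2\ell$ with probability at most $e^{-\ell}$, and $2^\ell e^{-\ell}<1$.

We use $Q$ \emph{tests}. Test $i\in[Q]$ is specified by a map $\phi_i:[r]\to[L]$ and a vector $b_i\in\F^r$. For any string $z$ indexed by $\Lambda$, let $z|_i$ be its restriction to the $r$ sites $(h,\phi_i(h))$, $h\in[r]$. We say that $z\in\F^\Lambda$ \emph{passes} test $i$ if $z|_i+b_i\in\mcC^\perp$, and that it \emph{fails} otherwise. By orthogonality of characters,
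\begin{equation}\label{f}
f_i(z)\triangleq\sum_{c\in\mcC\setminus\{0\}}(-1)^{c\cdot(z|_i+b_i)}
\end{equation}
equals $Q-1$ if $z$ passes and $-1$ if $z$ fails.

For $c\in\mcC$, let $s_i(c)\in\F^\Lambda$ have the entry $c_h$ at site $(h,\phi_i(h))$ for each $h$, and zeros elsewhere. Then $c\cdot z|_i=s_i(c)\cdot z$.

\begin{lemma}\label{lemTests}
The tests can be chosen with both of the following properties.

(a) Every $z\in\F^\Lambda$ passes fewer than $N$ tests.

(b) For every $J\subseteq[Q]$ with $|J|\leq d$ and all nonzero words $c_i\in\mcC$, $i\in J$,
\[
\Big|\sum_{i\in J}s_i(c_i)\Big|\geq\ell|J| .
\]
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{apdxTests}.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thmBit}}

Fix tests as in Lemma~\ref{lemTests}. Let $\mcU=(\F^6)^\Lambda$ and $D=|\mcU|=2^{6N}$. The bound on $\log D$ is then contained in \eqref{params}. For $u,v\in\mcU$ define $z(u,v)\in\F^\Lambda$ by
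\[
z(u,v)_\lambda=u_\lambda\cdot v_\lambda,\qquad\lambda\in\Lambda .
\]
We say that the pair $(u,v)$ fails test $i$ if $z(u,v)$ does. This depends only on $u|_i$ and $v|_i$.

\emph{The task.} The outputs are the elements of $\{1,2\}\times\mcU$. Call $(a,u|_i)$ the \emph{$i$-view} of the output $(a,u)$. For each $i$ there are $2\cdot2^{6r}=2Q^{48}\leq Q^{49}$ possible views.

Let $x$ consist of a test $i$ and a list of $k$ views, with repetitions allowed. Let $S_x$ be the set of outputs whose $i$-view is on the list, and write
\[
S_x=(\{1\}\times A_x)\cup(\{2\}\times B_x).
\]
The symbols of the task are those $x$ for which every pair in $A_x\times B_x$ fails test $i$. They have equal priors, and their number is at most $Q^{1+49k}\leq Q^{50k}$.

\emph{The error with $k$ letters.} Let $T$ be a nonempty set of at most $k$ outputs. There are at most $k^2$ pairs $(u,v)$ with $(1,u)\in T$ and $(2,v)\in T$. Each passes fewer than $N$ tests. Since $k^2N<Q$, some test $i$ is failed by all of these pairs.

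Let $x$ consist of this test and the $i$-views of the members of $T$, repeated if necessary. Every pair in $A_x\times B_x$ has the same restrictions as one of the pairs above, so it fails test $i$. Thus $x$ is a symbol, and $T\subseteq S_x$. By \eqref{classerr}, the error with $k$ letters is at least $Q^{-50k}$.

\emph{The matrix.} For $s\in\F^\Lambda$ define the $D\times D$ matrix
\[
W_s(u,v)=\prod_{\lambda:\,s_\lambda=0}(-1)^{u_\lambda\cdot v_\lambda}.
\]
It is a tensor product of $N-|s|$ Hadamard matrices and $|s|$ all-ones matrices, all of order 64. These have trace norms 512 and 64 respectively, so
\begin{equation}\label{Wnorm}
\|W_s\|_1=512^N\,8^{-|s|}.
\end{equation}
Note also that $W_s(u,v)=W_0(u,v)(-1)^{s\cdot z(u,v)}$.

For $J\subseteq[Q]$ put
\[
M_J(u,v)=W_0(u,v)\prod_{i\in J}f_i\big(z(u,v)\big),
\]
and let
\[
M=\sum_{|J|\leq d}M_J .
\]
Let $|J|=j\leq d$. Expanding the product by \eqref{f} expresses $M_J$ as a sum of $(Q-1)^j$ matrices $\pm W_s$. Each has $s=\sum_{i\in J}s_i(c_i)$ with all $c_i$ nonzero. Lemma~\ref{lemTests}(b) gives $8^{-|s|}\leq Q^{-3j}$, so by \eqref{Wnorm} we have $\|M_J\|_1\leq512^NQ^{-2j}$. There are at most $Q^j$ sets of size $j$, and hence
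\begin{equation}\label{level}
\sum_{|J|=j}\|M_J\|_1\leq512^NQ^{-j},\qquad1\leq j\leq d .
\end{equation}
Since $M_\emptyset=W_0$, the triangle inequality yields
\begin{equation}\label{Mbig}
\|M\|_1\geq512^N\Big(1-\frac1{Q-1}\Big)\geq\frac{512^N}2 .
\end{equation}

\emph{The error with an assisted bit.} Let $x$ be a symbol with test $i$. On $A_x\times B_x$ we have $f_i(z(u,v))=-1$. Therefore $M_{J\cup\{i\}}=-M_J$ on $A_x\times B_x$ whenever $i\notin J$. The terms of $M$ cancel there in pairs, except for those with $|J|=d$ and $i\notin J$:
\[
P_{A_x}MP_{B_x}=\sum_{|J|=d,\ i\notin J}P_{A_x}M_JP_{B_x}.
\]
Multiplication by projections does not increase the trace norm. By \eqref{level} and \eqref{Mbig},
\[
\frac{\|P_{A_x}MP_{B_x}\|_1}{\|M\|_1}\leq2Q^{-d}=2Q^{-51k}.
\]
Apply Lemma~\ref{lemMatrix} to $M$. The state and the POVMs that it provides do not depend on $x$. With the code-states it provides for $S=S_x$, they form a setup \eqref{model} in which $\Pr\{S_x|x\}\leq2Q^{-51k}$ for every symbol. This proves the theorem.\hfill\IEEEQED

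\section{Encoding in Larger Media}
\label{larger}

From three letters on, the bounds of Theorem~\ref{thmDim} have the correct order in both $n$ and $D$.

\begin{theorem}\label{thmLarge}
For $n\geq3$ we have $\kc(n,D)\geq nD/2000$. For $n\geq2$ we have $\kq(n,D)\geq nD/4000$, and $\kq(n,D)=nD$ if $D\leq n$.
\end{theorem}

The proof rests on the following lemma, proved in Appendix~\ref{apdxBases}. The sender's measurement is the one constructed by Tavakoli \cite{Tav}. He applied it to mutually unbiased bases, which allow about $\sqrt D$ outcomes to be excluded. Random bases allow a constant fraction.

\begin{lemma}\label{lemBases}
Let $\nu=\lfloor D/400\rfloor$. There are three orthonormal bases $\{\ket{e_{a,u}}\}_{u\in[D]}$, $a\in[3]$, of $\mathbb C^D$ with the following property. For every $H\subseteq[3]\times[D]$ of size $\nu$, some POVM $\{\Gamma_a\}_{a=1}^3$ satisfies
\[
\bra{e_{a,u}}\Gamma_a\ket{e_{a,u}}=0,\qquad(a,u)\in H .
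\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thmLarge}]
Let $n\geq3$ and $g=\lfloor n/3\rfloor$, so that $g\geq n/5$. Take the outputs to be $[g]\times[3]\times[D]$. The symbols are the equiprobable pairs $(j,H)$, where $j\in[g]$ and $H\subseteq[3]\times[D]$ has size $\nu$. The output $(j',a,u)$ is forbidden if $j'\neq j$ or $(a,u)\in H$.

Let $\sigma=I/D$ and use the $3g\leq n$ letters $(j,a)$. For the symbol $(j,H)$, assign the code-state $\Gamma_a/D$ to the letter $(j,a)$, $a\in[3]$, and zero to all other letters. On receiving $(j,a)$, the receiver measures in basis $a$, obtains $u$, and outputs $(j,a,u)$. By Lemma~\ref{lemBases}, $P_e=0$.

Now let $T$ be a set of outputs, $k_j$ of which have first coordinate $j$. Its error in \eqref{classerr} is
\begin{equation}\label{hyper}
\frac1g\sum_{j=1}^g\ \prod_{i=0}^{k_j-1}\frac{\max\{\nu-i,0\}}{3D-i}.
\end{equation}
This vanishes only if $k_j\geq\nu+1$ for every $j$. Hence $\kc(n,D)\geq g(\nu+1)\geq nD/2000$.

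For quantum media we use dense coding \cite{BW}. If $D\leq n$, the sender can turn a maximally entangled state into any of the $nD$ orthonormal states
\[
\frac1{\sqrt D}\sum_{u=0}^{D-1}e^{2\pi\mathrm i\,bu/D}\,\ket{(u+a)\bmod n}\ket u ,
\]
where $0\leq a<n$ and $0\leq b<D$. She thus conveys $nD$ equiprobable symbols with $P_d=1$, which fewer than $nD$ letters cannot do. With Theorem~\ref{thmDim} this gives $\kq(n,D)=nD$.

If $D>n$, the parties use an $n$-dimensional tensor factor of the shared system to convey $n^2\geq4$ letters in this way. Therefore
\[
\kq(n,D)\geq\kc\big(n^2,\lfloor D/n\rfloor\big)\geq\frac{n^2}{2000}\cdot\frac D{2n},
\]
as claimed.
\end{IEEEproof}

The next statement collects the results of Sections~\ref{upper}--\ref{larger}.

\begin{theorem}\label{thmAll}
The number of classical letters needed to match an $n$-level medium, assisted by entanglement of dimension $D$, for all priors and all rewards satisfies
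\begin{align*}
\frac{nD}{4000}&\leq\kq(n,D)\leq nD, && n\geq2,\\
\frac{nD}{2000}&\leq\kc(n,D)\leq(n-1)D+1, && n\geq3,
\end{align*}
with $\kq(n,D)=nD$ when $D\leq n$. For a classical bit and $D\geq4$,
\[
2^{-26}\frac{\log D}{\log\log D}\leq\kc(2,D)\leq\Big\lceil\frac{\log D}2\Big\rceil+6 .
\]
For a classical bit assisted by maximally entangled states of unrestricted dimension, the number is three.
\end{theorem}

Taking $D=1$ gives the theorem of \cite{FW1}, and further taking $R(x,y)=\delta_{x,y}$ gives \eqref{EEformula}. As $D$ grows there are three regimes. The number of letters is constant for a bit with maximal entanglement, essentially logarithmic for a bit with general entanglement, and linear for a qubit, a trit, or any larger medium.

\section{Optimal Approximate Simulation}
\label{approx}

One may also be content to reproduce an assisted setup approximately. Consider all assisted setups with an $n$-letter classical medium, with $D$ unrestricted. For $0<\varepsilon<1$, let $\kappa_\varepsilon(n)$ be the least $k$ such that each of them can be simulated with $k$ letters and shared randomness, to within total variation distance $\varepsilon$ for every symbol. Tavakoli \cite{Tav} proved that
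\[
\kappa_\varepsilon(n)\leq1+\lceil n\ln(1/\varepsilon)\rceil
\]
and left open whether this scaling is tight.

\begin{theorem}\label{thmApprox}
For $n\geq3$,
\[
\kappa_\varepsilon(n)\geq\frac n{60}\log\frac1\varepsilon .
\]
For $n=2$ and $\varepsilon\to0$,
\[
\kappa_\varepsilon(2)=\Omega\Big(\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\Big).
\]
\end{theorem}

\begin{IEEEproof}
Let $k=\kappa_\varepsilon(n)$. In any exclusion task, the least error with $k$ letters exceeds the error of an assisted setup by at most $\varepsilon$.

For $n\geq3$, use the task in the proof of Theorem~\ref{thmLarge} with $D=800k$, so that $\nu=2k$. If $|T|\leq k$, every factor in \eqref{hyper} is at least $k/(3D)=1/2400$. By convexity, the error of $T$ is at least
\[
\frac1g\sum_{j=1}^g2400^{-k_j}\geq2400^{-k/g}\geq2^{-60k/n}.
\]
The assisted error is zero, so $\varepsilon\geq2^{-60k/n}$.

For $n=2$, Theorem~\ref{thmBit} gives
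\[
\varepsilon\geq Q^{-50k}-2Q^{-51k}\geq Q^{-51k}.
\]
Hence $\log(1/\varepsilon)\leq51k\ell\leq1275\,k\log(2k)$, which implies the claim.
\end{IEEEproof}

Tavakoli's upper bound also shows that the advantage of an assisted bit over $k$ letters, in any exclusion task, is at most exponentially small in $k$. The advantage in Theorem~\ref{thmBit} is $2^{-O(k\log k)}$, so its exponent is optimal up to a factor of order $\log k$.

\section{Conclusion}

We have extended the comparison between an $n$-level medium and pseudo-classical transmission to every entanglement dimension. A single assisted bit can outperform any fixed number of classical letters. This requires states that are not maximally entangled, since three letters suffice otherwise. For all larger media the signaling dimension is of order $nD$.

Several questions remain. The bounds for the bit differ by a factor of order $\log\log D$, and we do not know which is closer to the truth. Our lower bounds use random choices and large constants, and it would be of interest to find the least $D$ for which an assisted bit beats three or four letters. Finally, we have not described the full set of optimal assisted setups, as \cite{EE} does for correct detection without assistance.

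\appendices

\section{Proof of Lemma \ref{lemFW}}
\label{apdxFW}

(a) Fix $x$, and apply \eqref{crit} to $S=\{y:R(x,y)\leq\tau\}$ for each real $\tau$. This shows that $\max_{y\in T}R(x,y)$ stochastically dominates the reward of the given setup on the symbol $x$. Hence
\[
\mathbb E\max_{y\in T}R(x,y)\geq\sum_yR(x,y)\Pr\{y|x\}.
\]
After averaging over $x$, the right side is $V$ and the left side is at most $V_k$.

(b) Write each $\Pi_y$ as a sum of operators $\ket{w_\gamma}\bra{w_\gamma}$, and give these indices $\gamma$ the label $y$. Choose a set $J$ of $D$ indices with probability $|\det[w_\gamma]_{\gamma\in J}|^2$, and let $T$ be the set of their labels. By the Cauchy--Binet formula, the total weight of the sets $J$ with all labels in $S$ is $\det\Pi_S$. In particular, the weights sum to $\det I=1$.

\section{Proof of Lemma \ref{lemMatrix}}
\label{apdxMatrix}

Take a polar decomposition $M=(MM^*)^{1/2}U$ with $U$ unitary. Define
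\begin{gather*}
\sigma=(MM^*)^{1/2}/\|M\|_1,\\
\Pi_{(1,u)|1}=\ket u\bra u,\qquad\Pi_{(2,v)|2}=U\ket v\bra vU^*,
\end{gather*}
and set all other POVM elements to zero. The operators $E=\Pi_{S|1}=P_A$ and $F=\Pi_{S|2}=UP_BU^*$ are projections, and
\begin{equation}\label{EsF}
E\sigma F=P_AMP_BU^*/\|M\|_1 .
\end{equation}

Put $X=\sigma^{1/2}E\sigma^{1/2}$ and $Z=\sigma^{1/2}F\sigma^{1/2}$. As in Helstrom's binary test \cite{Helstrom}, let $\Gamma$ project onto the span of the eigenvectors of $X-Z$ with negative eigenvalues. Take $\rho_1=\sigma^{1/2}\Gamma\sigma^{1/2}$ and $\rho_2=\sigma^{1/2}(I-\Gamma)\sigma^{1/2}$. Then
\[
\Tr(E\rho_1)+\Tr(F\rho_2)=\tfrac12\big(\Tr X+\Tr Z-\|X-Z\|_1\big).
\]
The Powers--St{\o}rmer inequality \cite{PS} states that $\|X-Z\|_1\geq\|X^{1/2}-Z^{1/2}\|_2^2$ for all $X,Z\geq0$. The last expression is therefore at most
\[
\Tr(X^{1/2}Z^{1/2})\leq\|X^{1/2}Z^{1/2}\|_1 .
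\]
Since $E$ and $F$ are projections, there are polar decompositions $E\sigma^{1/2}=U_1X^{1/2}$ and $F\sigma^{1/2}=U_2Z^{1/2}$ with $U_1,U_2$ unitary. Thus $E\sigma F=U_1X^{1/2}Z^{1/2}U_2^*$, and $\|X^{1/2}Z^{1/2}\|_1=\|E\sigma F\|_1$. The lemma follows from \eqref{EsF}.

\section{Proof of Lemma \ref{lemTests}}
\label{apdxTests}

We first choose the maps $\phi_i$ so that (b) holds. Draw all values $\phi_i(h)$ independently and uniformly from $[L]$. Fix $J$ with $1\leq|J|=j\leq d$. Call $(i,h)\in J\times[r]$ a \emph{repeat} if $\phi_i(h)=\phi_{i'}(h)$ for some $i'<i$ in $J$.

Expose the $8\ell j$ values in order of increasing $i$. Given the earlier values, each is a repeat with probability at most $d/L=2^{-10}$. With $w=\lceil\ell j/2\rceil$, the probability of at least $w$ repeats is at most
\[
\binom{8\ell j}w2^{-10w}\leq\big(16e\cdot2^{-10}\big)^w\leq2^{-4w}\leq Q^{-2j}.
\]
The sum of these probabilities over all $J$ is at most $\sum_{j\geq1}Q^{-j}<1$. We can therefore fix the maps so that every such $J$ has fewer than $\ell|J|/2$ repeats.

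Add the vectors $s_i(c_i)$, $i\in J$, in order of increasing $i$. Each has weight at least $2\ell$. Its support can meet that of the preceding partial sum only at sites $(h,\phi_i(h))$ for which $(i,h)$ is a repeat, and each common site lowers the total weight by two. The final weight is thus at least $2\ell j-2(\ell j/2)=\ell j$. This proves (b).

Next draw the $b_i$ independently and uniformly from $\F^r$, which does not affect (b). A fixed $z$ passes each test independently with probability $|\mcC^\perp|/2^r=1/Q$. The probability that some $z$ passes at least $N$ tests is at most
\[
2^N\binom QNQ^{-N}\leq\frac{2^N}{N!}<1 .
\]
Hence some choice of the $b_i$ satisfies (a).

\section{Proof of Lemma \ref{lemBases}}
\label{apdxBases}

We may assume $D\geq400$, since otherwise $H$ is empty. Let the bases be the columns of independent Haar unitaries $U_1,U_2,U_3$. We claim that, with positive probability, all $\nu\times\nu$ submatrices of $U_a^*U_b$, $a\neq b$, have norm at most $1/2$. Estimates of this kind are known \cite{ALPZ}; we give the standard net argument in order to fix the constant.

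The unit sphere of $\mathbb C^\nu$ has a $\frac14$-net of at most $9^{2\nu}$ points. The norm of a $\nu\times\nu$ matrix $Y$ is at most twice the maximum of $|\bra\xi Y\ket\eta|$ over $\xi,\eta$ in this net \cite[Ch.~4]{Vershynin}. For fixed unit vectors in $\mathbb C^D$ and a Haar unitary $U$,
\[
\Pr\{|\bra\xi U\ket\eta|>1/4\}=(15/16)^{D-1}.
\]
The probability that some submatrix has norm above $1/2$ is therefore at most
\[
3\binom D\nu^2\,9^{4\nu}\,(15/16)^{D-1}.
\]
Since $\binom D\nu\leq(400e)^{D/400}$, the natural logarithm of this bound is at most $1.17+0.057D-0.0645D$. This is negative for $D\geq400$, which proves the claim. Fix such bases.

The rest follows \cite{Tav}. Let $K_a$ have as columns the vectors $\ket{e_{a,u}}$ with $(a,u)\in H$. Put $K=[K_1\ K_2\ K_3]$ and $G=K^*K$. The diagonal blocks of $G$ are identity matrices, and its other blocks have norm at most $1/2$. Obtain $C_a$ from $G$ by setting the $a$th block row and block column to zero and halving the two remaining diagonal blocks. Then $C_a\geq0$ and $C_1+C_2+C_3=G$.

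With $K^+$ the pseudoinverse of $K$, define
\[
\Gamma_a=(K^+)^*C_aK^++\tfrac13(I-KK^+).
\]
These operators are positive semidefinite and sum to $I$. From $0\leq C_a\leq G$ we get $\ker K\subseteq\ker C_a$, and so $K^*\Gamma_aK=C_a$. The $a$th diagonal block of this identity is $K_a^*\Gamma_aK_a=0$, as required.

\end{document}
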